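\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{High-order perturbation theory in the cubic replica field theory of spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the growth of the perturbation series of the cubic replica field
theory of spin glasses in the paramagnetic phase. In zero dimensions we prove
that the coefficient of $g^{2K}$ is at most $K!\,(3/2)^K e^{o(K)}$ in modulus.
This disproves the form $K!\,(-6)^K$ obtained by Yeo, Moore and Aspelmeier.
On a lattice of any dimension we prove that the Borel transform is analytic in
the disc whose radius is the action of a scalar instanton, for all numbers $n$
of replicas and $m$ of spin components. We also prove that it is singular where
this disc meets the positive axis, for Ising spins and almost every $n$, and for
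$n=0$ and almost every $m$. For Ising spins at $n=0$ in zero dimensions, two
saddle-point calculations, one with replicas and one without, give the same
asymptotic form $K!\,(3/2)^K K^{-3/2}e^{-b\sqrt K}\cos(c\sqrt K+\varphi)$,
with the same amplitude and phase. For the $\epsilon$ expansion the
saddle-point method gives the growth constant $5/3$ in place of $-20/3$.
\end{abstract}
\maketitle

\section{Introduction}

The critical behavior of spin glasses is described by a cubic replica field
theory \cite{HLC}. To extract exponents from its divergent series one needs the
position of the nearest singularity of the Borel transform. For a pure system
this is the action of the lowest instanton \cite{Lipatov}. With $n\to0$
replicas there is no convergent integral to say which saddle points contribute.

The difficulty is known from the zero-dimensional disordered ferromagnet.
Bray et al.\ \cite{BMMRY} found that its coefficients contain a term which
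oscillates like the cosine of a multiple of $\sqrt K$ at order $K$. McKane
\cite{McKane} traced this term to zeros of the partition function; see also
Ref.~\cite{Alvarez}. Spin glasses were treated by Yeo, Moore and Aspelmeier
(YMA) \cite{YMA}. They mapped the zero-dimensional, or ``toy'', problem onto a
spherical spin glass and concluded that its coefficients behave as
\begin{equation}
a_K\simeq\frac{1}{2\pi}(-6)^K (K-1)!\,, \label{YMA}
\end{equation}
with an oscillating correction of order $(K!)^{3/4}$. They reproduced this
growth with a replica symmetry breaking saddle, which then gave $K!\,(-20/3)^K$
for the expansion in $\epsilon=6-d$. We know of no later determination of these
growth rates. Adzhemyan et al.\ \cite{five} have recently taken the $\epsilon$
expansion to five loops. They report irregular signs and call for an instanton
analysis.

We start from the Feynman diagrams themselves. Their replica factors are sums of
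chromatic polynomials, which can be bounded for every complex $n$. This shows
that Eq.~(\ref{YMA}) is too large by at least a factor $4^Ke^{-o(K)}$, and it
excludes the corresponding saddle on a lattice of any dimension. An argument from
potential theory then shows that our bound is attained for generic parameters,
with a singularity on the \emph{positive} Borel axis. These results are rigorous.

The second argument allows an exceptional set of parameters, of Hausdorff
dimension zero, and we have not proved that the Ising model at exactly $n=0$ lies
outside it. There we use the usual saddle-point methods, which are not rigorous,
and obtain the full asymptotic form in two ways.

In Sec.~\ref{model} we write the series as a sum over triangulations and state
the rigorous results, which are proved in Sec.~\ref{proof}. The toy problem is
treated through the spherical model in Sec.~\ref{sph} and with replicas in
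Sec.~\ref{rep}. Section~\ref{eps} concerns the $\epsilon$ expansion, and
Sec.~\ref{disc} contains a discussion.

\section{The replica expansion as a sum over triangulations}
\label{model}

We take the theory of $m$-component spins on $\mathbb Z^d$, $d\ge0$,
\begin{equation}
\mathcal H=\sum_{\mathbf x}\Big[\frac14\tr q(\tau-\nabla^2)q-\frac w6\tr q^3\Big],
\qquad \tau>0 .
\end{equation}
Here $\nabla^2$ is the lattice Laplacian and $q_{ij}(\mathbf x)$ is a real
symmetric matrix. An index $i$ consists of a replica label $\alpha_i\le n$ and a
spin component, and $q_{ij}=0$ if $\alpha_i=\alpha_j$. Ising spins have $m=1$.
The propagator is
\begin{equation}
C(\mathbf x-\mathbf y)\,(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})
(1-\delta_{\alpha_i\alpha_j}), \label{prop}
\end{equation}
where $C=(\tau-\nabla^2)^{-1}$ satisfies $C(\mathbf x)\ge0$ and
$\sum_{\mathbf x}C(\mathbf x)=1/\tau$. We write the series for
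$n^{-1}\ln[Z(w)/Z(0)]$ per site, in infinite volume, and its Borel transform as
\begin{equation}
\sum_{K\ge1}b_K(n,m)\,w^{2K},\qquad
B(\zeta)=\sum_{K\ge1}\frac{b_K(n,m)}{K!}\,\zeta^K .
\end{equation}
The toy problem has $d=0$ and $m=1$. Its conventional expansion parameter is
$g^2=8w^2/\tau^3$, so the coefficient in Eq.~(\ref{YMA}) is
$a_K=(\tau^3/8)^Kb_K(0,1)$.

Draw each interaction $q_{ij}q_{jk}q_{ki}$ as a triangle with corners $i,j,k$.
A contraction (\ref{prop}) glues two sides together in one of two ways. At order
$w^{2K}$ there are $2^{3K}(6K-1)!!$ gluings of the $2K$ labeled triangles. We
denote the uniform average over them by $\langle\cdots\rangle$.

The glued sides form a multigraph $G$ with $V$ vertices, whose degrees satisfy
$\sum_v k_v=6K$. Each vertex carries one index. The spin components give a factor
$m^V$. The replica labels must differ at the two ends of every edge, so they give
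the chromatic polynomial $P_G(n)$. It vanishes if $G$ has a loop, that is, an edge
whose ends coincide.

Let $I$ be the Feynman amplitude per site of the cubic diagram, with propagator
$C$, and put $I=0$ for a disconnected diagram. Summing along a spanning tree and
using $C(\mathbf x)\le1/\tau$ on the other lines gives $0\le I\le\tau^{-3K}$.
By Wick's theorem,
\begin{equation}
n\,b_K(n,m)=\mathcal N_K\,\langle I\,m^VP_G(n)\rangle,\qquad
\mathcal N_K=\frac{2^{3K}(6K-1)!!}{6^{2K}(2K)!}
=12^K\frac{\Gamma(K+\frac16)\Gamma(K+\frac56)}{2\pi K!}\le12^KK! . \label{wick}
\end{equation}
Since $P_G(0)=0$, $b_K$ is a polynomial in $n$ and $m$. As a check, take $K=1$,
$d=0$ and $\tau=m=1$. Six of the 120 gluings have no loop, and they give the known
value $n\,b_1=n(n-1)(n-2)/12$.

We shall compare with the scalar theory whose Hamiltonian is
$\frac14(\phi,C^{-1}\phi)-\frac w6\sum\phi^3$. Its coefficients are
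$s_K=\mathcal N_K\langle I\rangle$, and its instanton action is $A/w^2$, where
\begin{equation}
A=\frac1{12\gamma^2},\qquad
\gamma=\sup_{0\ne\phi\in\ell^2}\frac{\sum_{\mathbf x}\phi^3}{(\phi,C^{-1}\phi)^{3/2}} .
\label{action}
\end{equation}
For $d=0$ this is $A=\tau^3/12$, or $A/w^2=2/(3g^2)$. We shall prove two
statements, for every $d\ge0$ and $\tau>0$.
\begin{enumerate}
\item[(i)] For every finite $R$,
\begin{equation}
\limsup_{K\to\infty}\Big[\max_{|n|,|m|\le R}\frac{|b_K(n,m)|}{K!}\Big]^{1/K}\le\frac1A .
\label{upper}
\end{equation}
Thus $B$ is analytic in $|\zeta|<A$ for all complex $n$ and $m$.
\item[(ii)] On each of the two complex lines $m=1$ and $n=0$ there is a polar set
outside which $B$ has radius of convergence exactly $A$ and is singular at
$\zeta=+A$.
\end{enumerate}
A polar set is a set of zero logarithmic capacity. It has Hausdorff dimension
zero, so (ii) holds at almost every real point of either line. At those points the
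series is not Borel summable in the ordinary sense.

\section{Growth of the expansion coefficients}
\label{proof}

\subsection{Bound on the replica factors}

Whitney's broken-circuit theorem \cite{Whitney} implies that the coefficient of
$n^{V-j}$ in $P_G$ is at most, in modulus, the number of forests in $G$ with $j$
edges. Root each tree of a forest. The forest is then specified by stating, for each
vertex, either that it is a root or which of its edges leads toward the root. Hence
\begin{equation}
|P_G(n)|\le\Theta\prod_v(|n|+k_v),\qquad |P_G'(0)|\le\Theta\prod_vk_v, \label{chrom}
\end{equation}
where $\Theta=1$ if $G$ has no loop and $\Theta=0$ otherwise.

These products can be exponentially large in $K$ only if $V$ is of order $K$. To
show that this is rare we glue one pair of sides at a time, as is customary for
random surfaces (see, e.g., Ref.~\cite{BCP}). In a partial gluing, the corners
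around an unfinished vertex form a chain. The chain terminates in two ends of free
sides, which we call partners.

Suppose that $2j$ sides are free. Take the first of them, with ends $a,a'$. Choose
$b$ uniformly among the $4j-2$ ends of the other free sides, and let $b'$ be the
opposite end of its side. Glue $a$ to $b$ and $a'$ to $b'$. Repeating this step
produces a uniform gluing.

A vertex completed in this step contains one or both of the new junctions. If it
contains both, the new edge is a loop and $\Theta=0$. If it contains one, a single
chain has closed, so either $b$ is the partner of $a$ or $b'$ is the partner of
$a'$. Let $\nu_j\in\{0,1,2\}$ be the number of these two events which occur. Then
$V\le\sum_j\nu_j$ whenever $\Theta=1$.

Whatever the earlier steps were, each event has probability at most $1/(4j-2)$.
For $x\ge1$, convexity gives $x^{\nu_j}\le1+\nu_j(x^2-1)/2$. Averaging over the
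steps in turn, we obtain
\begin{equation}
\langle\Theta\,x^V\rangle\le\prod_{j=1}^{3K}\Big(1+\frac{x^2-1}{4j-2}\Big)
\le(3eK)^{x^2/2}. \label{peel}
\end{equation}

For the toy problem this is enough. Since $k\le xe^{k/x}$, Eq.~(\ref{chrom}) gives
$|P_G'(0)|\le\Theta\,x^Ve^{6K/x}$. We insert this in Eq.~(\ref{wick}), use
Eq.~(\ref{peel}), and choose $x^3=6K/\ln(3eK)$. For every $K\ge1$ we find
\begin{equation}
|a_K|\le K!\,\Big(\frac32\Big)^K\exp\big[5K^{2/3}\ln^{1/3}(3eK)\big]. \label{toybound}
\end{equation}
Equation~(\ref{YMA}) is therefore false.

\subsection{Upper bound in $d$ dimensions}

We need a finite-dimensional form of Lipatov's argument (compare
Ref.~\cite{Spencer}). Let $T$ be a real cubic form in finitely many independent
standard Gaussian variables, with maximum $\mu$ on the unit sphere. Let $z_K$ be the
mean of $T^{2K}/(2K)!$, and let $c_K$ be the coefficients of the formal logarithm of
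$\sum_{K\ge0}z_Kw^{2K}$. If all $c_K\ge0$, then
\begin{equation}
\limsup_{K\to\infty}(c_K/K!)^{1/K}=\lim_{K\to\infty}(z_K/K!)^{1/K}=54\mu^2 . \label{finite}
\end{equation}
Indeed, the radial integral in $z_K$ is $(6K/e)^{3K}e^{o(K)}$ and the angular one is
$\mu^{2K}e^{o(K)}$, which gives the second equality. For the first, $c_K\le z_K$ by
positivity. Conversely, $\sum_{k=1}^{K-1}k!(K-k)!\le K!$. Iterating this inequality
shows that if $c_K\le c\rho^KK!$ for all $K$, then $z_K\le e^c\rho^KK!$.

Put the scalar theory on a torus of side $L$. Its propagator is the sum of the
periodic images of $C$. Expanding in images, the amplitude per site of a connected
diagram contains every term of $I$, and the remaining terms are nonnegative. So
$s_K$ is at most the connected coefficient on the torus. Let $\gamma_L$ be the
supremum in Eq.~(\ref{action}) taken on the torus. Then $\mu=2^{3/2}\gamma_L/6$, and
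Eq.~(\ref{finite}) gives $\limsup(s_K/K!)^{1/K}\le12\gamma_L^2$.

Next take $\phi$ on the torus with $(\phi,C^{-1}\phi)=1$, so that
$\sum\phi^2\le1/\tau$. In each direction some lattice hyperplane carries at most
$1/(\tau L)$ of this sum. Set $\phi=0$ on these $d$ hyperplanes and cut the torus open
along them. This gives a function on $\mathbb Z^d$. The quadratic and cubic forms
change by $O(L^{-1/2})$, because they are Lipschitz on bounded sets of $\ell^2$
uniformly in $L$. Hence $\limsup\gamma_L\le\gamma$, and
\begin{equation}
\limsup_{K\to\infty}(s_K/K!)^{1/K}\le1/A . \label{scalar}
\end{equation}

Now fix $R\ge1$ and $\delta>0$, and choose $x\ge1$ such that
$R(R+k)\le xe^{\delta k}$ for all $k\ge0$. For $|n|,|m|\le R$, Eq.~(\ref{chrom}) gives
$|m^VP_G(n)|\le\Theta\,x^Ve^{6\delta K}$. Split the average in Eq.~(\ref{wick}) into
the parts $V\le\kappa K$ and $V>\kappa K$, with $\kappa>0$. In the second part
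$x^V\le y^{-\kappa K}(xy)^V$ for any $y\ge1$. By Eq.~(\ref{peel}),
\begin{equation}
|n\,b_K|\le e^{6\delta K}\Big[x^{\kappa K}s_K
+K!\,(12/\tau^3)^Ky^{-\kappa K}(3eK)^{x^2y^2/2}\Big].
\end{equation}
The maximum principle on $|n|\le R$ gives the same bound for $|b_K|$, including at
$n=0$. The left side of Eq.~(\ref{upper}) is thus at most
$e^{6\delta}\max(x^\kappa/A,\,12\tau^{-3}y^{-\kappa})$. Letting $y\to\infty$, then
$\kappa\to0$, and finally $\delta\to0$ proves (i).

\subsection{The singularity on the positive axis}

We first find parameters at which no cancellation occurs. Let $m=1$ and let
$n=r\ge3$ be an integer. Every term in Eq.~(\ref{wick}) is then nonnegative. If the
interaction is restricted to a finite set $\Lambda$ of sites, the connected
coefficient is at most $|\Lambda|\,r\,b_K(r,1)$.

We apply Eq.~(\ref{finite}) to this restricted problem, whose covariance is the
restriction $C_\Lambda$ of $C$. For $\phi$ supported in $\Lambda$,
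\[
(\phi,C_\Lambda^{-1}\phi)=\sup_{f\in\mathbb R^\Lambda}[2(f,\phi)-(f,Cf)]
\le(\phi,C^{-1}\phi).
\]
The trial field $q_{\alpha\beta}=\phi$, for all $\alpha\ne\beta$, therefore has
squared norm at most $\binom r2(\phi,C^{-1}\phi)$. Its interaction is
$T=\binom r3\sum\phi^3$. Optimizing over $\phi$ and $\Lambda$ gives
\begin{equation}
\limsup_{K\to\infty}\Big[\frac{b_K(r,1)}{K!}\Big]^{1/K}\ge\frac1{A_r},\qquad
A_r=\frac{r(r-1)}{(r-2)^2}\,A . \label{Ar}
\end{equation}
These are the actions of the saddles called ``scheme I'' in Ref.~\cite{YMA}. They
decrease to $A$ as $r\to\infty$.

On the line $n=0$ we use the points $m=-r$. For a connected graph without loops,
Whitney's theorem shows that $(-1)^{V-1}P_G'(0)$ is a positive integer. Also
$P_G(r)\le r^V$. Equation~(\ref{wick}) then gives
\begin{equation}
-b_K(0,-r)\ge r\,b_K(r,1)\ge0 .
\end{equation}

Let $p$ be the coordinate on either line. We have found points $p_r$ at which the
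coefficients of $B$ have one sign and its radius of convergence $\rho_r$ lies in
$[A,A_r]$. By Pringsheim's theorem $\zeta=\rho_r$ is a singular point.

To pass to other $p$, expand about $\zeta=A/2$ and define
\begin{equation}
B(\zeta)=\sum_{k\ge0}\beta_k(p)(\zeta-A/2)^k,\qquad
U(p)=\limsup_{k\to\infty}\frac1k\ln|\beta_k(p)| .
\end{equation}
The radius of this expansion is $e^{-U(p)}$. By (i), $B$ is jointly holomorphic for
$|\zeta|<A$ and $p\in\mathbb C$. So each $\beta_k$ is entire and $k^{-1}\ln|\beta_k|$
is subharmonic. Cauchy's inequality shows that these functions are locally bounded
above, uniformly in $k$, and that $U\le-\ln(A/2)$ everywhere.

We use two standard theorems \cite{Ransford}. The first is due to Brelot and Cartan.
For a sequence of subharmonic functions which is locally uniformly bounded above, the
upper semicontinuous regularization $U^*$ of the upper limit $U$ is subharmonic, and
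$U=U^*$ outside a polar set. The second is Liouville's theorem: a subharmonic function
on $\mathbb C$ which is bounded above is constant.

It follows that $U^*$ is a constant, and that for every $r$
\begin{equation}
-\ln(A/2)\ge U^*\ge U(p_r)=-\ln(\rho_r-A/2)\ge-\ln(A_r-A/2).
\end{equation}
Letting $r\to\infty$ gives $U^*=-\ln(A/2)$. Outside a polar set, then, the expansion
about $A/2$ has radius exactly $A/2$. Its circle of convergence must contain a singular
point. Every point of that circle other than $\zeta=A$ lies in $|\zeta|<A$, where $B$
is analytic. This proves (ii).

Some exceptional set is unavoidable: for $m=1$ and $n=1$ or $2$, all the coefficients
vanish.

\section{High-order behavior of the toy problem from the spherical model}
\label{sph}

From here on we use saddle-point methods, and the arguments are not proofs. We
calculate the contribution with action $A$ at $n=0$, $m=1$, and assume that it is the
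leading one. Statement (i) guarantees that no other contribution is exponentially
larger.

YMA showed that $\sum a_Kg^{2K}$ is the finite-size correction to
$\overline{\ln Z_{\rm sp}}$ for a spherical model of $N$ spins, whose couplings are drawn
from the Gaussian orthogonal ensemble (GOE). Here $g^2=\eta^{-3}$, and $\eta$ is
$N^{1/3}$ times the reduced temperature. Up to a factor without zeros,
\begin{equation}
Z_{\rm sp}(\eta)\propto\int\frac{dz}{2\pi i}\,e^{-\eta z/2}\,\Psi(z)^{-1/2}.
\end{equation}
The variable $z$ is measured from the edge of the spectrum in units of $N^{-2/3}$, and
the contour passes to the right of all eigenvalues. The function $\Psi$ is the
characteristic polynomial with the factor $\exp(N^{1/3}z)$ removed.

For large $u=\sqrt z$, the Gaussian fluctuation formula for the GOE \cite{Johansson}
takes the form
\begin{equation}
\ln\Psi\simeq-\tfrac23u^3+\tfrac12\ln u+\chi(u),\qquad
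\overline{\chi(u)\chi(u')}=-2\ln(u+u'), \label{chi}
\end{equation}
up to additive constants, with $\chi$ a centered Gaussian field. Equation~(\ref{YMA})
was obtained from the point $u=0$ of the continuum approximation to $\Psi$. That point
is the edge of the spectrum, where the approximation fails, and it is not a saddle in
the variable $z$.

As in Refs.~\cite{McKane,YMA}, we consider the zeros $\eta_j$ of the partition function.
Each produces a logarithmic branch point at $g^2=\eta_j^{-3}$, and the dispersion
relation gives
\begin{equation}
a_K\simeq-\frac1K\,\overline{\sum_j\eta_j^{3K}} . \label{disp}
\end{equation}
Zeros near large positive $\eta$ occur in samples with an isolated eigenvalue at
$z=\ell^2\gg1$. In terms of $X=\ell^3$, its probability density is \cite{tail}
\begin{equation}
\frac{1}{6\sqrt\pi}\,X^{-1/2}e^{-2X/3}. \label{TW}
\end{equation}
YMA used a Gaussian spacing law at this step, which is why their oscillating term was
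only of order $(K!)^{3/4}$.

The isolated eigenvalue multiplies $\Psi$ by $u^2-\ell^2$. Level repulsion also
reweights the other eigenvalues by $e^{\chi(\ell)}$, which shifts $\chi(u)$ by
$-2\ln(u+\ell)$. Therefore
\begin{equation}
Z_{\rm sp}\propto\int du\;u^{3/4}\Big(\frac{u+\ell}{u-\ell}\Big)^{1/2}
\exp\Big[\frac{u^3}3-\frac{\eta u^2}2-\frac{\chi(u)}2\Big].
\end{equation}
Put $h=X^{-1/2}$, $u=\ell(1+hy)$ and $\eta=\ell(1+hv)$. Let $\xi=-\ell\chi'(\ell)/2$,
which has variance $1/8$ by Eq.~(\ref{chi}). Expanding in $h$, we have
\begin{equation}
Z_{\rm sp}\propto M_0+h\Big[\frac{M_3}3-\frac{vM_2}2+(1+\xi)M_1\Big]+O(h^2),\qquad
M_k=\int\frac{dy}{2\pi i}\,y^{k-1/2}e^{y^2/2-vy}. \label{M}
\end{equation}
Writing $y^{-1/2}$ as a Laplace transform gives $M_0\propto e^{-v^2/2}\mathcal D(v)$,
where
\begin{equation}
\mathcal D(v)=\int_0^\infty\frac{ds}{\sqrt s}\,e^{-vs-s^2/2}
=\sqrt\pi\,e^{v^2/4}D_{-1/2}(v).
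\end{equation}
The zeros of this parabolic cylinder function form conjugate pairs in the left
half-plane, with $v_j^2\approx-\ln2-i\pi(4j+3)$, $j\ge0$ \cite{McKane,Alvarez}. They
solve
\[
{}_0F_1\big(;\tfrac34;\tfrac{v^4}{64}\big)
=\sqrt2\,\frac{\Gamma(3/4)}{\Gamma(1/4)}\,v\;{}_0F_1\big(;\tfrac54;\tfrac{v^4}{64}\big).
\]
Seven terms of each series locate the pair with the largest real part at $v_0$ and
$v_0^*$, where
\begin{equation}
v_0\approx-2.111+2.267\,i .
\end{equation}

We have $M_0'=-M_1$ and, by partial integration, $M_{k+1}=vM_k-(k-\frac12)M_{k-1}$. At
$v_0$ this gives $M_2=v_0M_1$ and $M_3=(v_0^2-\frac32)M_1$. The zero of Eq.~(\ref{M}) is
thus at $v=v_0+h(\frac12+\xi-v_0^2/6)$, or
\begin{equation}
\ln\eta_0^3=\ln X+\frac{3v_0}{\sqrt X}+\frac{\frac32+3\xi-2v_0^2}{X}+O(X^{-3/2}).
\label{zero}
\end{equation}

We insert Eqs.~(\ref{TW}) and (\ref{zero}) in Eq.~(\ref{disp}). Under the weight
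$X^{K-1/2}e^{-2X/3}$ we may write $X=\frac32K(1+\sigma/\sqrt K)$, with $\sigma$ a
standard Gaussian variable. After multiplication by $K$, the last two explicit terms of
Eq.~(\ref{zero}) become
\[
v_0\sqrt{6K}-\tfrac12\sqrt6\,v_0\sigma+1+2\xi-\tfrac43v_0^2 .
\]
The averages over $\sigma$ and $\xi$ add $3v_0^2/4$ and $1/4$ to the exponent. The weight
itself integrates to $(3/2)^{K+1/2}\Gamma(K+\frac12)$. Adding the conjugate zero, we
arrive at
\begin{align}
a_K&\simeq-\frac{K!\,(3/2)^K}{\sqrt{6\pi}\,K^{3/2}}\;
\mathrm{Re}\exp\Big(v_0\sqrt{6K}-\frac7{12}v_0^2+\frac54\Big) \label{main}\\
&\approx-1.20\;K!\,\Big(\frac32\Big)^KK^{-3/2}e^{-5.17\sqrt K}\cos(5.55\sqrt K+5.58).
\nonumber
\end{align}
The neglected terms are smaller than the envelope by a factor of order $K^{-1/2}$. The
functional form is the one found for the disordered ferromagnet \cite{BMMRY,McKane}. The
growth constant equals the bound in Eq.~(\ref{toybound}).

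\section{Replica calculation for the toy problem}
\label{rep}

We now derive Eq.~(\ref{main}) without the spherical model or the dispersion relation.
Set $\tau=1$. The coefficient $z_K(n)$ of the partition function is the Gaussian mean of
$(\tr q^3)^{2K}/[6^{2K}(2K)!]$, and $b_K(0,1)=z_K'(0)$. The Gaussian measure is the GOE
measure of unit off-diagonal variance, multiplied by
$\prod_\alpha\sqrt{4\pi}\,\delta(q_{\alpha\alpha})$.

For large $r$ the saddles of Eq.~(\ref{Ar}) are nearly of rank one. We therefore write
$q=\theta\,\mathbf e\mathbf e^{T}+W$, with $|\mathbf e|=1$ and $W\mathbf e=0$, and treat
$\mathbf e$ as a collective coordinate. The GOE measure becomes
\[
(4\pi)^{-1/2}(2\pi)^{(1-n)/2}e^{-\theta^2/4}\,|\det(\theta-W)|\,d\theta\,d\mathbf e
\]
times the GOE measure of $W$ on the space orthogonal to $\mathbf e$. Both signs of
$\theta$ are included if we take $\theta>0$ and let $\mathbf e$ cover the whole sphere.

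Let $p_\alpha=e_\alpha^2$ and $Y_k=\sum_\alpha p_\alpha^k$. The relevant region has
$\theta^2\simeq12K$ and $Y_k=O(\theta^{1-k})$. We keep the exponent through order unity,
counting explicit factors of $n$ as bounded. There are three contributions.

First, the diagonal of $W$ has covariance $2\Sigma$, with
$\Sigma_{\alpha\beta}=(1-2p_\alpha)\delta_{\alpha\beta}+p_\alpha p_\beta$. The delta
functions impose $W_{\alpha\alpha}=-\theta p_\alpha$ and give
\begin{equation}
(\det\Sigma)^{-1/2}e^{-\theta^2(p,\Sigma^{-1}p)/4}
\simeq\exp\Big[1-\frac{\theta^2}4(Y_2+2Y_3-Y_2^2)\Big].
\end{equation}

Second, $\tr W=-\theta$, so that $\det(\theta-W)\simeq\theta^{n-1}\exp(1)$.

Third, $(\theta^3+\tr W^3)^{2K}\simeq\theta^{6K}\exp[\tr W^3/(6\theta)]$. To the order
needed, the last exponent is
\[
-\frac{\theta^2}6Y_3-\frac12\sum_{\alpha<\beta}(p_\alpha+p_\beta)W_{\alpha\beta}^2 .
\]
For independent $W_{\alpha\beta}$ the second term would give
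$\prod_{\alpha<\beta}(1+p_\alpha+p_\beta)^{-1/2}\simeq\exp[(1-n)/2+1/4]$. The condition
$W\mathbf e=0$ removes $n$ modes, on which the quadratic form has trace
$\sum p_\alpha+o(1)=1+o(1)$. This adds $1/2$ to the exponent.

At $n=0$ the constants total $13/4$. With $L=\theta/\sqrt2$ and $s_\alpha=Lp_\alpha$, we
obtain for small $n$
\begin{equation}
z_K(n)\simeq\mathcal N_K\sqrt{\frac{\pi}{6K}}\;
\bigg[\frac12\int d\mathbf e\,\exp\Big\{\frac{13}4-\frac12\sum_\alpha s_\alpha^2
-\frac4{3L}\sum_\alpha s_\alpha^3
+\frac1{2L^2}\Big(\sum_\alpha s_\alpha^2\Big)^2\Big\}\bigg]_L . \label{collective}
\end{equation}
Here $[\cdots]_L$ is the average with weight $L^{6K}e^{-L^2/2}$, under which $L$ is
asymptotically Gaussian with mean $\sqrt{6K}$ and variance $1/2$.

A Laplace representation of the constraint $\sum s_\alpha=L$ decouples the replicas in the
leading term:
\begin{equation}
\frac12\int d\mathbf e\;e^{-\sum s_\alpha^2/2}
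=L^{1-n/2}\int\frac{dv}{2\pi i}\,e^{vL}\mathcal D(v)^n
=-n\sum_{\mathcal D(v)=0}e^{vL}+O(n^2).
\end{equation}
In the last step we integrated $\ln\mathcal D$ by parts and moved the contour to the left.

Adding a small term $\lambda\sum s_\alpha^k$ to the exponent moves the zero $v_0$ by
$\lambda J_k/J_1$, where $J_k=\int_0^\infty s^{k-1/2}e^{-v_0s-s^2/2}ds$. In the remaining
terms of Eq.~(\ref{collective}) we may therefore replace $L^{-1}\sum s_\alpha^k$ by
$J_k/J_1$. Partial integration gives $J_2/J_1=-v_0$ and $J_3/J_1=v_0^2+\frac32$. The
average over $L$ supplies $\exp(v_0\sqrt{6K}+v_0^2/4)$. The constant in the exponent is then
\begin{equation}
\frac{13}4-\frac43\Big(v_0^2+\frac32\Big)+\frac{v_0^2}2+\frac{v_0^2}4
=\frac54-\frac7{12}v_0^2 .
\end{equation}
Since $\mathcal N_K\simeq12^K(K-1)!/(2\pi)$ and $a_K=8^{-K}z_K'(0)$, we recover
Eq.~(\ref{main}), including its amplitude and phase.

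\section{Consequences for the $\epsilon$ expansion}
\label{eps}

In $d$ dimensions the corresponding configuration is
$q(\mathbf x)=\phi(\mathbf x)\,\mathbf e\mathbf e^T+W(\mathbf x)$, where $\phi$ is the scalar
instanton. Canceling its diagonal costs $\frac14Y_2(\phi,C^{-1}\phi)=3Y_2A/w^2$. At order $K$
one has $A/w^2\simeq K$, so the leading weight of $\mathbf e$ is $\exp(-3KY_2)$. This is the
same weight as in Eq.~(\ref{collective}). The factor $\exp(v_0\sqrt{6K})$ is therefore
independent of $d$.

For the $\epsilon$ expansion we follow the procedure of Ref.~\cite{YMA} and use the massless
instanton in six dimensions, $w\phi=24/(1+\mathbf x^2)^2$. It has
$\int(w\phi)^3=1152\pi^3/5$, and its action is
\begin{equation}
\frac1{12w^2}\,\frac{1152\pi^3}5=\frac3{10g_R^2},\qquad g_R^2=\frac{w^2}{64\pi^3}.
\end{equation}
At the fixed point $g_R^2=\epsilon/2+O(\epsilon^2)$ this is $3/(5\epsilon)$. The coefficient of
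$\epsilon^K$ in a critical exponent should thus behave as
\begin{equation}
K!\,\Big(\frac53\Big)^KK^{\omega}\;\mathrm{Re}\big[c\,e^{v_0\sqrt{6K}}\big], \label{epsK}
\end{equation}
with constants $\omega$ and $c$ which we have not calculated.

Equation~(\ref{epsK}) is a prediction of the instanton method, since (i) and (ii) concern the
massive lattice theory. The saddle behind the earlier value $-20/3$, however, has action
$-A/(4w^2)$. Statement (i) shows that it produces no singularity in the lattice theory, for any
$d$ and any $\tau>0$.

\section{Discussion}
\label{disc}

We have proved that the replica series grows no faster, on the exponential scale, than that of
a scalar cubic theory. We have also proved that for generic $n$ at $m=1$, and generic $m$ at
$n=0$, it has exactly this growth and a Borel singularity on the positive axis. For Ising spins
at $n=0$ the upper bound is proved, while the singularity and Eq.~(\ref{main}) rest on the two
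saddle-point calculations.

A singularity on the positive axis need not mean that the disordered system is unstable. The
spherical model has a well-defined free energy. Its singularity comes from rare samples whose
transition temperature has been raised to the working temperature by an isolated eigenvalue.

The four known toy coefficients \cite{YMA} alternate in sign, but $|a_4|\approx0.012$, whereas
Eq.~(\ref{YMA}) gives about $1200$. They do not test Eq.~(\ref{main}) either. At such orders the
factor $e^{-5.17\sqrt K}$ is so small that more distant singularities can dominate. A late
crossover of this kind is consistent with the irregular five-loop series \cite{five}. It also
means that a conformal resummation based on one singularity on the negative axis is not justified.

Two problems remain. One is to prove Eq.~(\ref{main}). The other is to extend the bound to the
theory in a magnetic field, where Borel summability has also been inferred from a replica symmetry
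breaking saddle \cite{CY}.

\end{document}
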